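# Unconditional well-posedness of the stochastic KdV equation on the line via the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greco, Oh and Tsugawa proved that the KdV equation on $\mathbb R$ with additive Hilbert–Schmidt noise is globally well-posed in $H^s$ for $s\ge0$, and that solutions are unique in the whole class $C_tL^2_x$. We give a short proof of both statements. They follow from one deterministic bilinear estimate, in a space that automatically contains every $C_tL^2_x$ solution. The estimate uses only the Leibniz rule and two classical linear bounds for the Airy group. No Bourgain spaces and no previously known bilinear estimates are needed.

## 1. Introduction

All functions are real-valued. Let $W$ be a two-sided cylindrical Wiener process on $L^2=L^2(\mathbb R)$, and consider
$$du+\big(\partial_x^3u+\partial_x(u^2)\big)\,dt=\phi\,dW,\qquad u(0)=u_0 .$$
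Put $S(t)=e^{-t\partial_x^3}$ and $\Psi(t)=\int_0^tS(t-t')\phi\,dW(t')$. For a fixed realization of the noise, a *solution* on an interval $I\ni0$ is any $u\in C(I;L^2)$ satisfying
$$u(t)=S(t)u_0+\Psi(t)-\int_0^tS(t-t')\,\partial_x(u^2)(t')\,dt'.\tag{1}$$
The integral converges in $H^{-2}$, because $u^2\in C(I;L^1)$. We write $\|\phi\|_{\rm HS}$ for the Hilbert–Schmidt norm on $L^2$.

**Theorem 1.** *Let $s\ge0$ and $\phi\in{\rm HS}(L^2;H^s)$.*

**(i) Unconditional uniqueness.** *There is an event of probability one on which, for every $u_0\in L^2$ and every interval $I\ni0$, equation (1) has at most one solution in $C(I;L^2)$.*

**(ii) Global existence.** *For each $u_0\in H^s$ there is almost surely a solution $u\in C(\mathbb R;H^s)$. It is adapted for $t\ge0$, and*
$$\mathbb E\sup_{0\le t\le T}\|u(t)\|_{L^2}^2\le2\|u_0\|_{L^2}^2+18T\|\phi\|_{\rm HS}^2.\tag{2}$$

**(iii) Continuous dependence.** *Fix $u_0\in H^s$ and $T>0$. Almost surely, the solution map is defined on a random $H^s$-neighbourhood of $u_0$ and is Lipschitz there, with values in $C([-T,T];H^s)$. If $(u_{0,n},\phi_n)\to(u_0,\phi)$ in $H^s\times{\rm HS}(L^2;H^s)$, the solutions converge in $C([-T,T];H^s)$ in probability.*

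### Previous results

For $\phi=0$, well-posedness in $L^2$ is due to Bourgain [2], and unconditional uniqueness to Zhou [14]. De Bouard, Debussche and Tsutsumi [6] proved global well-posedness of (1) in $L^2$ under an additional $\dot H^{-3/8}$ hypothesis. Chen and Gu [4] removed that hypothesis for all $s\ge0$, with uniqueness in a Bourgain-type space.

Greco, Oh and Tsugawa [9, Theorems 1.1 and 1.3] also removed it, and proved unconditional uniqueness. To our knowledge theirs is the only proof of the latter result. It has two parts.

- Existence uses a bilinear estimate in Fourier–Lebesgue variants of the $X^{s,b}$ spaces.
- Uniqueness is a separate argument at regularity $H^{-3/4-2\varepsilon}$. It uses Zhou's bilinear estimate, a further bilinear estimate derived from the $H^{-3/4+}$ estimate of Kenig, Ponce and Vega [12], and weighted bounds for the Hilbert transform to handle time cutoffs.

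On the circle, unconditional well-posedness was proved by normal forms in [1] without noise, and in [8] with noise by means of Itô's product formula. On the line, the normal form treatment of KdV in [3] uses infinitely many steps. A normal form proof of Theorem 1 was accordingly expected to be much longer than the existing one [9, Remark 1.4].

### What is new

The contribution is the proof. With $L=\partial_t+\partial_x^3$, the Leibniz rule gives
$$3\,\partial_x(\partial_xU_1\,\partial_xU_2)=L(U_1U_2)-U_1LU_2-U_2LU_1.\tag{3}$$
Let $U$ be the antiderivative of the high-frequency part of a $C_tL^2_x$ solution of KdV. Then $U$ is bounded, and $LU\in L^1_x$ by the equation. So $U\,LU\in L^1_x$, and a dual Strichartz estimate returns this term to $L^2_x$. One step therefore suffices. The noise enters pathwise, through its Hölder continuity in time and a low-frequency maximal bound.

The resulting estimate (Proposition 3) gives local existence, uniqueness, regularity and stability together. The conclusion in (i) is also slightly stronger than the one stated in [9], where the null set depends on the two solutions being compared.

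Identity (3) is the physical-space form of the first differentiation by parts of Babin, Ilyin and Titi [1]. Erdoğan and Tzirakis [7] combined one such step with Bourgain norms on the circle. The dual Strichartz estimate is applied to $u^2\in L^1_x$ in, for example, [13]. The low-frequency norm $L^2_xL^\infty_t$ comes from Guo [10], and Chen and Gu [4] used it for the noise.

The only non-elementary results we quote are the linear Strichartz estimate in (4) and textbook probability [5]: Kolmogorov's criterion, Doob's inequality and Itô's formula.

## 2. Notation and linear estimates

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $N=1,2,4,\dots$, let $P_N$ be the Fourier multiplier with symbol $\chi(\xi/N)$, and let $Q_N=1-P_N$. Write $P=P_1$ and $Q=Q_1$. These operators are convolutions with measures of uniformly bounded total variation. They are therefore uniformly bounded on $L^p$, $1\le p\le\infty$, and on all the spaces below. The operator $J=\partial_x^{-1}Q$ is bounded from $L^2$ to $H^1$.

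On an interval $I=[a,a+\delta]$ we abbreviate $C(I;V)$ to $CV$, and set
$$\mathcal DF(t)=\int_a^tS(t-t')F(t')\,dt',\qquad B(u_1,u_2)=\mathcal D\,\partial_x(u_1u_2).$$
The symmetric bilinear map $B$ is continuous from $CL^2\times CL^2$ to $CH^{-2}$.

We use the Strichartz estimate and Kato's smoothing effect:
$$\big\||\partial_x|^{1/4}S(t)f\big\|_{L^4_tL^\infty_x(\mathbb R^2)}\lesssim\|f\|_{L^2},\qquad\|\partial_xS(t)f\|_{L^\infty_xL^2_t(\mathbb R^2)}\lesssim\|f\|_{L^2}.\tag{4}$$
The first is [11, Theorem 2.1]. The second is Plancherel's theorem in $t$, after the substitution $\eta=\xi^3$ in $\int\xi e^{ix\xi+it\xi^3}\hat f(\xi)\,d\xi$.

If $\delta\le1$, Bernstein's inequality for $Pf$ lets us replace $|\partial_x|^{1/4}$ by $\langle\partial_x\rangle^{1/4}$ on $I$. Duality and Hölder's inequality in time then give
$$\|\mathcal DF\|_{CH^{1/4}}\lesssim\|F\|_{L^{4/3}_tL^1_x}\le\delta^{1/4}\|F\|_{L^2_tL^1_x},\tag{5}$$
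$$\|\mathcal D\partial_xF\|_{CL^2}\lesssim\|F\|_{L^1_xL^2_t}.\tag{6}$$
Continuity in time follows by applying these bounds to $\mathbf 1_{[t_1,t_2]}F$.

## 3. The bilinear estimate

Fix $\gamma=4/9$. All that matters is that $3/7<\gamma<1/2$. On any compact interval $I$ we define three Banach spaces contained in $CL^2$.

- $X$ consists of those $v\in CL^2$ for which $Lv=\partial_xF$ in distributions, with $F\in L^2_tL^1_x$. Such an $F$ is unique, and
$$\|v\|_X=\|v\|_{CL^2}+\|F\|_{L^2_tL^1_x}.$$
- $Z$, which will contain the noise, has the norm
$$\|z\|_Z=\|S(-t)z(t)\|_{C^\gamma(I;L^2)}+\|Pz\|_{L^2_xL^\infty_t}.$$
Here the $C^\gamma$ norm is the supremum norm plus the Hölder seminorm.
- $Y=X+Z$, with $\|u\|_Y=\inf\{\|v\|_X+\|z\|_Z:u=v+z\}$.

Restriction to a subinterval does not increase these norms. Moreover $\|u\|_{CL^2}\le\|u\|_Y$ and $\|S(t)f\|_Y\le\|f\|_{L^2}$.

In the rest of this section $I=[a,a+\delta]$ with $\delta\le1$, and implicit constants are independent of $I$. For $\lambda\ge1$, call $u\in CL^2$ a *$\lambda$-atom* if $Lu=\partial_xF+g$ with
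$$\|u\|_{CL^2}\le1,\qquad\|F\|_{L^2_tL^1_x}\le1,\qquad\|g\|_{CL^2}\le\lambda .$$

**Lemma 2.** *If $u_i$ is a $\lambda_i$-atom for $i=1,2$, then*
$$\|B(Qu_1,Qu_2)\|_{CL^2}\lesssim\delta^{1/7}(\lambda_1+\lambda_2)^{3/7}.$$

*Proof.* Let $U_i=Ju_i$. Then $\|U_i\|_{CH^1}\lesssim1$, $\partial_xU_i=Qu_i$ and $LU_i=QF_i+Jg_i$. Applying $\mathcal D$ to (3) gives
$$3B(Qu_1,Qu_2)=R-G,\tag{7}$$
where
$$\begin{aligned}R&=U_1U_2-S(t-a)\big[(U_1U_2)(a)\big]-\mathcal D(U_1\,Jg_2+U_2\,Jg_1),\\ G&=\mathcal D(U_1\,QF_2+U_2\,QF_1).\end{aligned}$$

To justify (7), apply (3) to the functions $P_NU_i$, which lie in $H^1(I;H^k)$ for every $k$. As $N\to\infty$, we have $P_NU_i\to U_i$ in $CH^1$ and $P_NLU_i\to LU_i$ in $L^2_t(L^1+H^1)$. Hence every term converges in $CH^{-2}$.

Since $H^1$ is an algebra,
$$\|R\|_{CH^1}\lesssim\lambda_1+\lambda_2 .$$
Since $H^1\subset L^\infty$ and $\|Qu_1\,Qu_2\|_{CL^1}\lesssim1$, estimate (5) gives
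$$\|G\|_{CL^2}\lesssim\delta^{1/4},\qquad\|B(Qu_1,Qu_2)\|_{CH^{-3/4}}\lesssim\delta^{1/4}.$$
By (7), it follows that $\|R\|_{CH^{-3/4}}\lesssim\delta^{1/4}$. Hölder's inequality on the Fourier side now yields
$$\|R\|_{CL^2}\le\|R\|_{CH^{-3/4}}^{4/7}\|R\|_{CH^1}^{3/7}\lesssim\delta^{1/7}(\lambda_1+\lambda_2)^{3/7}.$$
Insert this and the bound for $G$ into (7). ∎

**Proposition 3.** *For $u_1,u_2\in Y$,*
$$\|B(u_1,u_2)\|_X\lesssim\delta^{1/7}\|u_1\|_Y\|u_2\|_Y.$$

*Proof.* Assume $\|u_i\|_Y<1$. We have $LB(u_1,u_2)=\partial_x(u_1u_2)$ and $\|u_1u_2\|_{L^2_tL^1_x}\le\delta^{1/2}$. So it suffices to estimate $B(u_1,u_2)$ in $CL^2$. Split
$$u_1u_2=Pu_1\cdot u_2+Qu_1\cdot Pu_2+Qu_1\cdot Qu_2 .$$
Let $u$ denote either factor $u_i$, and write $u=v+z$ with $\|v\|_X+\|z\|_Z\le1$ and $Lv=\partial_xF$.

*Low frequencies.* The function $\partial_tPv=-\partial_x^3Pv+\partial_xPF$ has norm $\lesssim1$ in $L^2_{t,x}$. Since
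$$\sup_{t\in I}|Pv(t,x)|\le|Pv(a,x)|+\int_I|\partial_tPv(t,x)|\,dt,$$
we get $\|Pv\|_{L^2_xL^\infty_t}\lesssim1$. The same bound holds for $Pz$ by definition. Thus (6) gives
$$\|B(Pu_1,u_2)\|_{CL^2}\lesssim\|Pu_1\|_{L^2_xL^\infty_t}\|u_2\|_{L^2_{t,x}}\lesssim\delta^{1/2},$$
and likewise for $B(Qu_1,Pu_2)$.

*High frequencies.* Extend $m(t)=S(-t)z(t)$ continuously to $\mathbb R$ by constants. For $j\ge0$ let $m_j(t)=2^j\int_t^{t+2^{-j}}m(t')\,dt'$. Then
$$\|m_j-m\|_{CL^2}\le2^{-j\gamma},\qquad\|\partial_tm_j\|_{CL^2}\le2^{j(1-\gamma)},\qquad L\big(S(t)m_j\big)=S(t)\partial_tm_j .$$
Hence
$$u=\big(v+S(t)m_0\big)+\sum_{j\ge1}S(t)(m_j-m_{j-1})\quad\text{in }CL^2,$$
and the term with index $j\ge0$ is $C2^{-j\gamma}$ times a $2^j$-atom. Expand both factors in this way, using the continuity of $B$ into $CH^{-2}$. By Lemma 2, the resulting series converges absolutely in $CL^2$, and
$$\|B(Qu_1,Qu_2)\|_{CL^2}\lesssim\delta^{1/7}\sum_{j,k\ge0}2^{-(j+k)\gamma}(2^j+2^k)^{3/7}\lesssim\delta^{1/7},$$
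because $\gamma>3/7$. ∎

## 4. The deterministic equation

Higher regularity requires no further analysis. For $V\in\{L^2,Y,Z\}$ put $V^0=V$, and for $s>0$ put
$$\|u\|_{V^s}^2=\|u\|_V^2+\sum_NN^{2s}\|Q_Nu\|_V^2 .$$
For $V=L^2$, Plancherel's theorem shows that this is an equivalent norm on $H^s$, and we use it from now on. Then $Y^s\subset CH^s$, with $\|u\|_{CH^s}\le\|u\|_{Y^s}$ and $\|S(t)f\|_{Y^s}\le\|f\|_{H^s}$.

Since $Q_{4N}(P_Nu_1\cdot P_Nu_2)=0$, we have
$$Q_{4N}B(u_1,u_2)=Q_{4N}\big[B(Q_Nu_1,u_2)+B(P_Nu_1,Q_Nu_2)\big].$$
Apply Proposition 3 and sum over $N$. For $\delta\le1$ and $\sigma\in\{0,s\}$ this gives
$$\|B(u_1,u_2)\|_{Y^\sigma}\le C_s\delta^{1/7}\big(\|u_1\|_{Y^\sigma}\|u_2\|_Y+\|u_1\|_Y\|u_2\|_{Y^\sigma}\big).\tag{8}$$

**Proposition 4.** *Let $s\ge0$, $T>0$ and $\Phi\in Y^s([0,T])$. Consider, with $B$ based at time $0$, the equation*
$$u=\Phi-B(u,u).\tag{9}$$

*(a) For each $\tau\le T$ there is at most one solution in $C([0,\tau];L^2)$.*

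*(b) There is a solution that is continuous with values in $H^s$. Either it is defined on $[0,T]$, or it is defined on some $[0,T^*)$ with $0<T^*\le T$ and $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T^*$.*

*(c) Let $u,\tilde u$ be solutions on $[0,\tau]$ corresponding to $\Phi,\tilde\Phi$. If $\|\Phi\|_{Y^s}$, $\|\tilde\Phi\|_{Y^s}$, $\|u\|_{CH^s}$ and $\|\tilde u\|_{CH^s}$ are at most $K$, then*
$$\|u-\tilde u\|_{C([0,\tau];H^s)}\le C(s,T,K)\|\Phi-\tilde\Phi\|_{Y^s}.$$

*(d) The set of $\Phi\in Y^s([0,T])$ admitting a solution on $[0,T]$ is open, and on it the map $\Phi\mapsto u\in CH^s$ is locally Lipschitz.*

*Proof.* If $u$ solves (9) up to time $a$, then on $I=[a,a+\delta]\subset[0,T]$ the equation is equivalent to
$$u=\Phi_a-B(u,u),\qquad\Phi_a=\Phi+S(t-a)\big(u(a)-\Phi(a)\big),$$
with $B$ now based at $a$. For $\sigma\in\{0,s\}$,
$$\|\Phi_a\|_{Y^\sigma(I)}\le2\|\Phi\|_{Y^\sigma}+\|u(a)\|_{H^\sigma}.\tag{10}$$
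We always take $\delta\le1$.

(a) Let $u\in C([0,\tau];L^2)$ be any solution. Then $L(u-\Phi)=-\partial_x(u^2)$ with $u^2\in CL^1$. So $u-\Phi\in X$, and therefore $u\in Y([0,\tau])$.

Let $\tilde u$ be another solution, and suppose that $w=u-\tilde u$ vanishes up to time $a$. Then $w=-B(w,u+\tilde u)$ on $I\subset[0,\tau]$, and Proposition 3 gives
$$\|w\|_{Y(I)}\le C\delta^{1/7}\|u+\tilde u\|_{Y([0,\tau])}\|w\|_{Y(I)} .$$
So $w=0$ on $I$ when $\delta$ is small, independently of $a$. Starting from $a=0$, finitely many steps cover $[0,\tau]$.

(b) Suppose $u(a)\in H^s$, $r\ge\|\Phi_a\|_{Y(I)}$ and $16C_s\delta^{1/7}r\le1$. The set
$$\big\{u:\ \|u\|_{Y(I)}\le2r,\ \ \|u\|_{Y^s(I)}\le2\|\Phi_a\|_{Y^s(I)}\big\}$$
is closed in $Y(I)$ by Fatou's lemma. By (8), the map $u\mapsto\Phi_a-B(u,u)$ preserves this set and contracts the $Y(I)$ distance by a factor $1/2$. Its fixed point continues the solution in $H^s$. By (10), the admissible step $\delta$ depends only on $s$, $\|\Phi\|_Y$ and an upper bound for $\|u(a)\|_{L^2}$. The stated alternative follows.

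(c) Divide $[0,\tau]$ into steps as in (b), with $r=3K$. On each step, (a) shows that $u$ and $\tilde u$ are the fixed points just constructed. Their $Y^s(I)$ norms are thus at most $6K$. By (8),
$$\|u-\tilde u\|_{Y^s(I)}\le2\|\Phi_a-\tilde\Phi_a\|_{Y^s(I)}\le4\|\Phi-\tilde\Phi\|_{Y^s}+2\|u(a)-\tilde u(a)\|_{H^s}.$$
Iterate, starting from $u(0)-\tilde u(0)=\Phi(0)-\tilde\Phi(0)$.

(d) Let $u$ be a solution on $[0,T]$, and take $K=1+\|\Phi\|_{Y^s}+\|u\|_{CH^s}$. For $\tilde\Phi$ close enough to $\Phi$, part (c) improves the bound $\|u-\tilde u\|_{C([0,\tau];H^s)}\le1$ to the bound $1/2$, uniformly in $\tau$. By continuity in $\tau$, the solution $\tilde u$ cannot blow up. So it exists on $[0,T]$ by (b), and (c) gives the Lipschitz bound. ∎

## 5. The stochastic equation

Let $(\mathcal F_t)_{t\ge0}$ be the completed filtration generated by $W|_{[0,t]}$.

**Lemma 5.** *For $s\ge0$ and $T>0$,*
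$$\mathbb E\|\Psi\|_{Z^s([0,T])}^2\le C(T)\|\phi\|_{{\rm HS}(L^2;H^s)}^2 .$$
*Moreover, $\Psi$ is an $\mathcal F_T$-measurable random element of $Z([0,T])$.*

*Proof.* The process $M(t)=S(-t)\Psi(t)=\int_0^tS(-t')\phi\,dW(t')$ is centred Gaussian, with
$$\mathbb E\|M(t)-M(t')\|_{L^2}^2=|t-t'|\,\|\phi\|_{\rm HS}^2 .$$
By equivalence of Gaussian moments and Kolmogorov's criterion, $\mathbb E\|M\|_{C^{\gamma'}([0,T];L^2)}^2\lesssim_{T,\gamma'}\|\phi\|_{\rm HS}^2$ for every $\gamma'<1/2$.

For the low frequencies, write
$$P\Psi(t)=P\phi W(t)-\int_0^t\partial_x^3P\Psi(t')\,dt'.$$
The integral has $L^2_xL^\infty_t$ norm at most $CT\|M\|_{CL^2}$. Let $(e_n)$ be an orthonormal basis of $L^2$. For fixed $x$, the process $P\phi W(t,x)$ is a real Brownian motion with variance $t\sum_n|P\phi e_n(x)|^2$. Doob's inequality, integrated in $x$, gives
$$\mathbb E\|P\phi W\|_{L^2_xL^\infty_t}^2\le4T\|\phi\|_{\rm HS}^2 .$$
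This proves the case $s=0$. For $s>0$, apply it to each $Q_N\phi$ and sum with weights $N^{2s}$.

Finally, $\|\Psi-z\|_Z$ is $\mathcal F_T$-measurable for each $z\in Z$. So measurability follows if the paths lie in a separable subset of $Z$. They do, because $L^2(\mathbb R;C([0,T]))$ is separable, and $C^{\gamma'}([0,T];L^2)$ is separable in the $C^\gamma$ norm when $\gamma'>\gamma$. ∎

### Proof of Theorem 1

The reflection $(t,x)\mapsto(-t,-x)$ turns (1) into an equation of the same form, so it suffices to treat $t\ge0$. Equation (1) is (9) with $\Phi=S(t)u_0+\Psi$. By Lemma 5, the event
$$\Omega_0=\{\Psi\in Z^s([0,n])\text{ for all }n\in\mathbb N\}$$
has probability one.

**(i)** On $\Omega_0$ we have $\Phi\in Y([0,T])$ for every $u_0\in L^2$ and every $T$. Apply Proposition 4(a).

**(ii)** On $\Omega_0$, Proposition 4 gives a maximal solution $u\in C([0,T^*);H^s)$, whose $L^2$ norm tends to infinity at $T^*$ if $T^*<\infty$. By Proposition 4(d) with $s=0$ and Lemma 5, the event $\{T^*>t\}$ belongs to $\mathcal F_t$, and $u(t)$ is $\mathcal F_t$-measurable on it. Fix $T>0$. We show that $T^*>T$ almost surely and that (2) holds.

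*The case $s\ge1$.* For $K>\|u_0\|_{L^2}$, define the stopping time
$$\tau=T\wedge\inf\{t<T^*:\|u(t)\|_{L^2}\ge K\}.$$
It satisfies $\tau<T^*$. On $[0,\tau]$, the function $\partial_x(u^2)$ is continuous with values in $L^2$. Hence
$$S(-t)u(t)=u_0-\int_0^tS(-t')\partial_x(u^2)\,dt'+M(t)$$
is an $L^2$-valued Itô process. Since $\int u\,\partial_x(u^2)\,dx=0$, Itô's formula gives
$$\|u(t)\|_{L^2}^2=\|u_0\|_{L^2}^2+t\|\phi\|_{\rm HS}^2+2\int_0^t\langle u,\phi\,dW\rangle,\qquad t\le\tau .$$
Put $A=\mathbb E\sup_{t\le\tau}\|u(t)\|_{L^2}^2\le K^2$ and $h=T\|\phi\|_{\rm HS}^2$. By Doob's inequality,
$$A\le\|u_0\|_{L^2}^2+h+4\sqrt{hA}\le\|u_0\|_{L^2}^2+9h+A/2 .$$
So $A\le2\|u_0\|_{L^2}^2+18h$, independently of $K$. Since $\mathbb P(T^*\le T)\le A/K^2$, letting $K\to\infty$ proves both claims.

*The general case.* Let $u_N$ be the global solution with data $(P_Nu_0,P_N\phi)$, given by the previous case. It solves (9) with $P_N\Phi$ in place of $\Phi$, and it satisfies (2). By Lemma 5,
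$$\mathbb E\|\Phi-P_N\Phi\|_{Y([0,T])}^2\lesssim_T\|Q_Nu_0\|_{L^2}^2+\|Q_N\phi\|_{\rm HS}^2\to0 .$$
Pass to a deterministic subsequence along which $P_N\Phi\to\Phi$ in $Y([0,T])$ almost surely. By Fatou's lemma,
$$\mathbb E\liminf_N\|u_N\|_{C([0,T];L^2)}^2\le2\|u_0\|_{L^2}^2+18T\|\phi\|_{\rm HS}^2 .$$
For almost every realization, choose a further subsequence attaining this finite lower limit. By Proposition 4(c) with $s=0$, it is Cauchy in $C([0,T];L^2)$. Its limit solves (9), since $B$ is continuous into $CH^{-2}$. By uniqueness the limit agrees with $u$. Hence $T^*>T$ and (2) holds.

**(iii)** By (ii), $\Phi$ almost surely lies in the open set of Proposition 4(d). Since $\|S(t)f\|_{Y^s}\le\|f\|_{H^s}$, the first assertion follows. For the second, Lemma 5 shows that the corresponding $\Phi_n$ satisfy $\|\Phi_n-\Phi\|_{Y^s([0,T])}\to0$ in probability. Every subsequence thus has a further subsequence that converges almost surely, and Proposition 4(d) applies along it. ∎

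## References

1. A. Babin, A. Ilyin, E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011), 591–648.
2. J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV equation*, Geom. Funct. Anal. 3 (1993), 209–262.
3. A. Chapouto, G. Li, T. Oh, T. Zhao, *Shallow-water convergence of the intermediate long wave equation in $L^2$*, arXiv:2511.15905.
4. J. Chen, F. Gu, *The well-posedness of stochastic Korteweg–de Vries equations revisited*, arXiv:2606.31155.
5. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
6. A. de Bouard, A. Debussche, Y. Tsutsumi, *White noise driven Korteweg–de Vries equation*, J. Funct. Anal. 169 (1999), 532–558.
7. M. B. Erdoğan, N. Tzirakis, *Global smoothing for the periodic KdV evolution*, Int. Math. Res. Not. (2013); arXiv:1103.4190.
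8. D. Greco, T. Oh, P. Sosoe, Y. Wang, *Normal form approach to unconditional well-posedness of the periodic stochastic Korteweg–de Vries equation with an additive noise*, arXiv:2610.29935.
9. D. Greco, T. Oh, K. Tsugawa, *Unconditional well-posedness of the stochastic Korteweg–de Vries equation on the real line*, arXiv:2607.07624.
10. Z. Guo, *Global well-posedness of Korteweg–de Vries equation in $H^{-3/4}(\mathbb R)$*, J. Math. Pures Appl. 91 (2009), 583–597.
11. C. Kenig, G. Ponce, L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991), 33–69.
12. C. Kenig, G. Ponce, L. Vega, *A bilinear estimate with applications to the KdV equation*, J. Amer. Math. Soc. 9 (1996), 573–603.
13. L. Molinet, W. Zhu, *$L^2(\mathbb R)$-unconditional well-posedness for low dispersion fractional KdV equations*, arXiv:2604.20405.
14. Y. Zhou, *Uniqueness of weak solution of the KdV equation*, Internat. Math. Res. Notices 1997, no. 6, 271–283.
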